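\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Polylogarithmic Approximation for\\
the Hybridization Number Problem\\
on Multiple Rooted Multifurcating Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hybridization Number problem asks for a phylogenetic network with the fewest reticulations that displays a given set of rooted trees. For two trees, agreement forests lead to a nearly logarithmic approximation ratio. For many trees they lose a factor linear in the number of trees, and no subpolynomial ratio has been known, even when the trees are binary. We give a randomized polynomial-time algorithm of ratio $O(\log^{18}(mn))$ for $m$ rooted multifurcating trees on $n$ labels, with no bound on $m$ or on the degrees. We also show that some power of the logarithm is unavoidable for polynomial-time algorithms, unless NP can be decided in quasi-polynomial time.
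\end{abstract}

\section{Introduction}

Trees inferred from different genes of the same taxa often disagree, because hybridization, recombination and lateral transfer let a lineage inherit from more than one parent. Such a history is described by a {\it phylogenetic network} in which every gene tree can be traced. The least number of reticulations in such a network is the {\it hybridization number} of the trees. Real data sets contain many trees, and the trees contain {\it soft polytomies}, that is, vertices at which the order of branching is unknown. The instances of interest therefore consist of many multifurcating trees.

For two binary trees, the hybridization number is one less than the order of a maximum acyclic agreement forest~\cite{baroni}, and computing it is APX-hard~\cite{bs07}. This connection has motivated much of the work on agreement forests. Shi, Chen, Feng and Wang~\cite{source} gave parameterized algorithms for the Maximum Agreement Forest problem on multiple rooted multifurcating trees, and named the construction of minimum networks as one reason to study it.

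For many trees, however, a forest says little about the hybridization number. It records which subtrees move, but not how many different places they move to. For example, insert one extra leaf at $m$ different positions on the spine of a caterpillar. The resulting $m$ trees have an acyclic agreement forest of order two, while their hybridization number is $\Omega(m)$ by Lemma~\ref{lem:tops} below. In this paper we approximate the hybridization number itself. We first review earlier work. Throughout, $m$ is the number of trees, $n$ the number of labels, and $h$ the hybridization number.

\smallskip

{\bf Approximation Algorithms}. Maximum agreement forests can be approximated within ratio 2 for two rooted binary trees~\cite{olver} and within ratio 3 for multiple such trees~\cite{csw}. For the hybridization number of two binary trees, Kelk {\it et al.}~\cite{killer} obtained the ratio $O(\log h\log\log h)$, and van Iersel {\it et al.}~\cite{nonbinary} extended the method to two multifurcating trees. By~\cite{killer}, a constant ratio would give a constant ratio for Directed Feedback Vertex Set, which a recent preprint shows to be NP-hard~\cite{dfvs}.

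For $m$ trees, turning an acyclic agreement forest into a network costs up to $m-1$ reticulations per component, so the ratio obtained in this way grows linearly with $m$. Alternatively, one network with $O(n\log n)$ reticulations displays all trees on $n$ labels~\cite{universal}. Weller and Zeh~\cite{wz} showed that $O(\log n)$ trees can already require that many. We know of no earlier ratio that is subpolynomial in the input size when $m$ is unbounded, even for binary trees.

\smallskip

{\bf Parameterized Algorithms}. Agreement forests of order $k$ for multiple rooted multifurcating trees can be found in time $O^*(2.42^k)$ for hard polytomies and $O^*(2.74^k)$ for soft ones~\cite{source}. For two binary trees the base has recently been brought arbitrarily close to the golden ratio~\cite{balanced}. The hybridization number can be computed in time $O^*(3.18^h)$ for two binary trees~\cite{wbz}, and in single-exponential time for three~\cite{three}. It has a quadratic kernel for multiple binary trees~\cite{il}, and polynomial kernels for multifurcating trees when $m$ or the degrees are bounded~\cite{iks}. For general instances, an algorithm of running time $n^{f(h)}m$ is given in~\cite{iks}.

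\smallskip

{\bf Our Contributions}. We give a randomized polynomial-time algorithm that constructs, for any $m$ rooted multifurcating trees, a network that displays all of them and has
\[ O\big(h\log^{18}(mn)\big) \]
reticulations (Theorem~\ref{thm:main}). The same ratio follows for networks representing softwired clusters. In the other direction, there is a constant $c>0$ such that no polynomial-time algorithm has ratio $\log^c(mn)$, even on binary trees, unless NP can be decided in quasi-polynomial time (Theorem~\ref{thm:hard}). This bound is obtained by a reduction from a scheduling problem whose hardness is due to Guruswami, Ren and Tang~\cite{grt}. We have not optimized the exponent or the running time, and the algorithm is not meant for practical use.

The algorithm has three parts. First, agreement forests are replaced by a scheduling problem, which captures the hybridization number up to a logarithmic factor. Each tree is a machine and its internal vertices are jobs. Vertices of different trees that could lie at one place of a common chain form a {\it group}, which must either be scheduled at a single time or be split at a price. Second, we round a convex relaxation of this problem through a hierarchy of nested time windows. The rounding loses only a factor $1+O(1/\log(mn))$ per level, so the losses do not compound. Third, there are exponentially many possible windows, and the ones needed depend on the solution of the relaxation. We generate them on demand, and use an entropy term in the objective to show that polynomially many suffice.

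Several tools are borrowed. The subtree reduction and the count of the sides of a network are standard~\cite{il,iks}, and the order on labels in Section 3 appears in work on clusters~\cite{ks}. The routing graph is a form of Valiant's universal graph~\cite{valiant}. We use spreading constraints~\cite{enrs}, ball growing~\cite{awerbuch}, and random delays~\cite{lmr}, whose analysis follows Feige's moment argument for bandwidth~\cite{feige}. The time slabs resemble tent pitching in space-time meshing~\cite{tents}. Adding constraints when a rounding attempt fails goes back to~\cite{carr}, and matrix entropy is a familiar regularizer~\cite{ak}.

Section 2 fixes the definitions. Section 3 relates networks and schedules. Sections 4 and 5 solve and round the relaxation, and Section 6 assembles the algorithm. Section 7 proves the lower bound, and Section 8 concludes.

\section{Definitions and Problem Formulations}

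All graphs are directed, and the arcs of a tree point away from its root. Every vertex reaches itself.

\subsection{$X$-tree, Network, Embedding}

Let $X$ be a set of $n$ labels. An {\it $X$-tree} is a rooted tree whose leaves are the elements of $X$ and whose other vertices, called {\it internal}, have at least two children each. The set $L(v)$ of labels reached by a vertex $v$ is the {\it cluster} of $v$. The input trees are $T_1,\ldots,T_m$. Their sets of internal vertices are disjoint, and $p_i(a)$ denotes the parent of the label $a$ in $T_i$.

A {\it network} $\cN$ is an acyclic graph with one source, the root, whose sinks are the elements of $X$. Its {\it reticulation number} is $r(\cN)=|E(\cN)|-|V(\cN)|+1$. An {\it embedding} of an $X$-tree $T$ is a rooted subtree $S$ of $\cN$ with leaf set $X$ such that every cluster of $T$ is a cluster of $S$. If an embedding exists, then $\cN$ {\it displays} $T$. This is the usual definition, under which polytomies are soft.

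A network is {\it binary} if its root has two children, its leaves have in-degree 1, and every other vertex has in-degree 1 and out-degree 2, or the reverse. For $n\geq2$, a network and its embeddings can be made binary in polynomial time without increasing $r$, by splitting and suppressing vertices (see~\cite{iks}).

\begin{quote}
{\bf Hybridization Number problem} ({\sc Hn})

{\sc Input}: $X$-trees $T_1,\ldots,T_m$\\
{\sc Output}: a network $\cN$ and an embedding of each $T_i$ in it, with $r(\cN)$ minimum.
\end{quote}
The minimum is denoted by $h$. Joining the trees under a new root and identifying equal labels gives the {\it trivial network}, so $h\leq mn$.

\subsection{Group Scheduling}

A {\it scheduling instance} consists of an acyclic graph $(V,E)$, whose vertices are called {\it nodes}, pairwise disjoint nonempty sets $M_i\subseteq V$ called {\it machines}, and a family $\cJ$ of nonempty subsets of $V$ called {\it groups}. Groups may overlap.

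Let $H\subseteq\cJ$ be a set of groups that are given up. The {\it $H$-blocks} are the classes of the finest partition of $V$ in which every group of $\cJ\setminus H$ lies within one class. An arc is {\it $H$-strict} if its ends are in different $H$-blocks. A node is {\it $H$-free} if it belongs to no group of $\cJ\setminus H$. An {\it $H$-schedule of length $R$} is a map $f:V\to\{1,\ldots,R\}$ that is constant on each $H$-block, strictly increasing along each $H$-strict arc, and injective on the $H$-free nodes of each machine.

The instance is {\it $k$-feasible} if there is a set $Z$ of at most $k$ groups such that, for every $H$ with $Z\subseteq H\subseteq\cJ$, there is an $H$-schedule of length $2(k+|H|)$.

An {\it $(R,\kappa)$-solution} is a set $H\subseteq\cJ$ and a map $\tau:V\to\{1,\ldots,R\}$ such that
\begin{itemize}
\item[(S1)] $\tau(u)\leq\tau(v)$ for every arc $(u,v)$, with strict inequality if the arc is $H$-strict;
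\item[(S2)] on the $H$-free nodes of any one machine, $\tau$ takes each value at most $\kappa$ times;
\item[(S3)] $|H|+\sum_{J\in\cJ\setminus H}(|\tau(J)|-1)\leq R$.
\end{itemize}

\begin{quote}
{\bf Group Scheduling problem} ({\sc Gs})

{\sc Input}: an integer $k\geq1$ and a $k$-feasible scheduling instance\\
{\sc Output}: an $(R,\kappa)$-solution with $R/k$ and $\kappa$ small.
\end{quote}
Without groups, the schedules are those of unit-length unique-machine precedence scheduling, introduced by Davies {\it et al.}~\cite{davies}. Most of our work is caused by the groups.

\section{Networks and Schedules}

\noindent{\bf Reduction Rule 1.} If two labels $a$ and $b$ have a common parent in every tree, then delete $b$ and suppress every vertex that is left with one child.

\smallskip

This rule does not increase $h$~\cite{iks}. A network for the reduced trees gives one for the original trees with the same reticulation number, by replacing the leaf $a$ with a vertex whose children are $a$ and $b$. We therefore assume that the rule is not applicable and that $n\geq2$.

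Write $a\preceq b$ if every internal vertex $w$ of an input tree with $b\in L(w)$ also has $a\in L(w)$. Since Reduction Rule 1 is not applicable, $\preceq$ is a partial order on $X$. For $a\prec b$, let $D(a,b)$ be the nonempty set of all internal vertices $w$ with $a\in L(w)$ and $b\notin L(w)$. In $T_i$ these vertices form the path that climbs from $p_i(a)$ to $p_i(b)$, excluding $p_i(b)$. The pair $(a,b)$ is a {\it cover pair} if there is no $z$ with $a\prec z\prec b$.

\subsection{True Pairs of a Network}

Fix a binary network $\cN$ with $r=r(\cN)$ and embeddings $S_1,\ldots,S_m$ of the trees. Let $p(a)$ be the parent of the label $a$ in $\cN$. These parents are distinct, since two labels with a common parent in $\cN$ would have one in every tree. For an internal vertex $w$ of $T_i$, let $\phi(w)$ be the least common ancestor of $L(w)$ in $S_i$, whose cluster in $S_i$ is $L(w)$. For a label $a$, put $\phi(a)=p(a)$. Then $\phi$ is injective on the internal vertices of each tree, and $\phi(u)$ reaches $\phi(v)$ for every tree arc $(u,v)$.

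If $p(a)$ has in-degree 1 and its parent is $p(b)$ for some label $b$, we write $b=a^+$ and call $(a,a^+)$ a {\it true pair}. Otherwise $a$ is a {\it top}. Distinct true pairs have distinct first entries and distinct second entries.

\begin{lemma}\label{lem:tops}
There are at most $5r$ tops. For every true pair, $a\prec a^+$, and $D(a,a^+)$ is the set of internal vertices $w$ with $\phi(w)=p(a)$. In particular, it has at most one vertex in each tree.
\end{lemma}
\begin{proof}
Counting degrees shows that $\cN$ has $n+2r-1$ non-leaves. So exactly $2r-1$ non-leaves have no leaf child, and $r\geq1$. If $a$ is a top, then $p(a)$ is the root, or has in-degree 2, or is a child of one of these $2r-1$ vertices. This gives at most $1+r+2(2r-1)\leq5r$ tops.

Since $p(a)$ does not reach $a^+$, it is not the root of $S_i$, and $S_i$ contains the arc from $p(a^+)$ to $p(a)$. So the proper ancestors of $a$ in $S_i$ are $p(a)$ and the proper ancestors of $a^+$. The other claims follow.
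\end{proof}

\begin{lemma}\label{lem:cover}
A cover pair that contains no top is a true pair. The number of true pairs that are not cover pairs is at most the number of tops.
\end{lemma}
\begin{proof}
Let $a\prec b$, where neither label is a top. We claim that $a^+\preceq b$. A vertex of $D(b,b^+)$ has $a$ in its cluster, so $p(b)$ reaches $p(a)$. If the claim fails, some internal vertex has $b$ but not $a^+$ in its cluster. That vertex lies in $D(a,a^+)$, so $p(a)$ reaches $p(b)$, contradicting acyclicity. The claim gives the first statement.

By the claim, if $a\prec z\prec a^+$, then $z$ is a top. Suppose that also $c\prec z\prec c^+$. A vertex of $D(z,a^+)$ lies in $D(a,a^+)$ and has $c$ in its cluster, so $p(a)$ reaches $p(c)$. By symmetry $p(c)$ reaches $p(a)$, so $a=c$. Hence each top lies strictly inside at most one true pair.
\end{proof}

Let $\Gamma$ be a set of true pairs. Delete the leaves of $\cN$, and contract the arc from $p(a^+)$ to $p(a)$ for each $(a,a^+)\in\Gamma$. These arcs form disjoint paths and their heads have in-degree 1, so the result is acyclic. Number its $n+2r-1-|\Gamma|$ vertices in topological order, and let $g_\Gamma(v)$ be the number of the vertex containing $\phi(v)$. Lemma~\ref{lem:tops} gives the following.

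\begin{observation}\label{obs:number}
The map $g_\Gamma$ is non-decreasing along tree arcs. If an internal vertex $w$ lies in no set $D(a,a^+)$ with $(a,a^+)\in\Gamma$, then $\phi(w)$ is the first vertex of its (possibly trivial) contracted path. Hence $g_\Gamma$ is injective on such vertices of any one tree.
\end{observation}

\subsection{Links and the Scheduling Instance}

The true pairs of an optimal network are unknown, but most of them can be found. An {\it obstruction} is one of the following:
\begin{itemize}
\item a cover pair $(a,b)$ for which $D(a,b)$ has two vertices in one tree;
\item two distinct cover pairs that have the same first entry, the same second entry, or intersecting sets $D$.
\end{itemize}
An obstruction involves at most four labels. We proceed in two stages.

\smallskip

\noindent{\bf Stage-1.} Choose a maximal family of obstructions with disjoint label sets, and mark all their labels. Let $\Lambda_0$ be the set of cover pairs with no marked label. It contains no obstruction, so its pairs are the consecutive pairs of disjoint paths $a_1\prec a_2\prec\cdots$.

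\smallskip

\noindent{\bf Stage-2.} Call a subpath $a_1,\ldots,a_p$ with $p\geq3$ {\it bad} if some tree has vertices $w\in D(a_1,a_2)$ and $w'\in D(a_{p-1},a_p)$ with $L(w')\neq L(w)\cup\{a_2,\ldots,a_{p-1}\}$. Remove from $\Lambda_0$ a minimum set of pairs that meets all bad subpaths, using the greedy algorithm for hitting intervals. The remaining pairs are the {\it links}, and their set is $\Lambda$.

\smallskip

The sets $D(a,b)$ of different links are disjoint. Moreover, for every link $(a,b)$ and every tree $T_i$,
\begin{equation}\label{eq:link}
\text{either } p_i(a)=p_i(b),\quad\text{or } D(a,b)\cap V(T_i)=\{p_i(a)\}\text{ and $p_i(a)$ is a child of $p_i(b)$.}
\end{equation}

The scheduling instance $I$ is defined as follows. Its nodes are the labels and the internal vertices of all trees, and its arcs are all tree arcs. The machine $M_i$ is the set of internal vertices of $T_i$. Each link $(a,b)$ gives the group $\{a,b\}\cup D(a,b)$. We identify links with their groups.

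\begin{lemma}\label{lem:feasible}
We have $n-|\Lambda|\leq60h$, and $I$ is $k$-feasible for every $k\geq62h$.
\end{lemma}
\begin{proof}
Take an optimal binary network, with $t\leq5h$ tops. True pairs form no obstruction by Lemma~\ref{lem:tops}, so every obstruction involves a top by Lemma~\ref{lem:cover}. Hence at most $4t$ labels are marked. Of the $n-t$ true pairs, at most $t$ are not cover pairs and at most $8t$ contain a marked label. So $|\Lambda_0|\geq n-10t$.

A pair of $\Lambda_0$ that is not true contains a top, so there are at most $2t$ such pairs. A subpath made of true pairs is not bad, because then $\phi(w)=p(a_1)$, $\phi(w')=p(a_{p-1})$, and the path between these vertices adds exactly the labels $a_2,\ldots,a_{p-1}$. So Stage-2 removes at most $2t$ pairs, and $|\Lambda|\geq n-12t\geq n-60h$.

Let $Z$ be the set of the at most $10h$ links that are not true. Given $H\supseteq Z$, put $\Gamma=\Lambda\setminus H$. The values of $g_\Gamma$ are at most $62h+|H|$. Define $f(v)=2g_\Gamma(v)-1$ if $v$ is an $H$-free internal vertex, and $f(v)=2g_\Gamma(v)$ otherwise. Two nodes of the second kind have equal values exactly when they lie in the same $H$-block. By Observation~\ref{obs:number}, $f$ is injective on the $H$-free nodes of each machine.

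It remains to consider an $H$-strict arc $(u,v)$ with $g_\Gamma(u)=g_\Gamma(v)$. If $v$ were of the first kind, then $\phi(v)$ would be the first vertex of its contracted path, although the different vertex $\phi(u)$ of that path reaches it. So $v$ is of the second kind. As the arc is $H$-strict, $u$ is of the first kind, and $f(u)<f(v)$.
\end{proof}

\subsection{Constructing a Network}

The next construction follows Valiant~\cite{valiant}.

\begin{lemma}\label{lem:router}
For every $K$ one can construct an acyclic graph, the {\em router}, with $O(K\log K)$ arcs, inputs $1,\ldots,K$ and outputs $1,\ldots,K$, such that input $s$ reaches output $t$ only if $s<t$. Any set of pairs $(s,t)$ with $s<t$, distinct inputs and distinct outputs can be joined in it by vertex-disjoint paths.
\end{lemma}
\begin{proof}
We may assume that $K$ is a power of two. For $K=1$ no arc is needed. Otherwise take two routers for $K/2$. For each $j$, join the inputs $2j-1$ and $2j$ to input $j$ of both, join output $j$ of both to the outputs $2j-1$ and $2j$, and join input $2j-1$ directly to output $2j$. The requested pairs that have no direct arc give a bipartite multigraph with edges $(\lceil s/2\rceil,\lceil t/2\rceil)$ and maximum degree at most two. Split it into two matchings, and route one in each smaller router. Each level of the recursion adds $O(K)$ arcs.
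\end{proof}

\begin{lemma}\label{lem:network}
From an $(R,\kappa)$-solution $(H,\tau)$ of $I$ one can construct, in time polynomial in $m$, $n$ and $K=n-|\Lambda|+(\kappa+3)R$, a network with reticulation number $O(K\log K)$ and embeddings of all trees in it.
\end{lemma}
\begin{proof}
A link outside $H$ is {\it intact} if $\tau$ is constant on its group, and {\it split} otherwise. The intact links partition $X$ into paths, called {\it chains}, which may be single labels. Create the following {\it slots}, each with a time:
\begin{itemize}
\item one slot for each chain, at the common time of its labels;
\item one slot for each split link $J$ and each time in $\tau(J)$;
\item $\kappa$ spare slots for each time.
\end{itemize}
By (S3) there are at most $n-|\Lambda|+R$ slots of the first kind and $2R$ of the second, so at most $K$ in total. Order the slots by time. Break ties so that the chains and links of each path of $\Lambda$ appear in decreasing order of $\preceq$.

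Fix a tree $T_i$. Assign each label, and each vertex of $T_i$ in the set $D$ of an intact link, to the slot of its chain. Assign a vertex $w$ in the set $D$ of a split link to that link's slot at time $\tau(w)$. The other internal vertices are $H$-free, and by (S2) they can be assigned to distinct spare slots at their times.

Every arc $(w,v)$ of $T_i$ leads to a later slot or stays in the slot of a chain. This is clear if $\tau(w)<\tau(v)$. Otherwise $w$ and $v$ are in one $H$-block by (S1). Then, on some path $a_1\prec a_2\prec\cdots$ of links outside $H$, we have $w\in D(a_j,a_{j+1})$, and $v$ equals $a_{j'}$ or lies in $D(a_{j'},a_{j'+1})$. The cluster $L(w)$ contains $a_{j'}$ and meets the path in $\{a_1,\ldots,a_j\}$. Hence $j'\leq j$, with $j'<j$ if $v$ is internal. The claim follows from the tie-breaking rule.

Consider a chain $a_1,\ldots,a_p$. By (\ref{eq:link}) and downward induction on the index, the parent of every vertex in its slot is in the same slot or equals $p_i(a_p)$. So identifying the vertices within each slot turns $T_i$ into a rooted tree $T_i'$ on the used slots, whose arcs lead to later slots. By induction from the leaves, the labels in the subtree of $T_i'$ at a slot form the union of the clusters of the vertices assigned to that slot.

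No subpath of the chain is bad. So if its slot contains internal vertices, then there is a set $Y$, disjoint from the chain, such that
\[ L(w)=Y\cup\{a_1,\ldots,a_j\}\qquad\text{for } w\in D(a_j,a_{j+1})\cap V(T_i),\quad 1\leq j<p . \]
This $Y$ is the set of labels strictly below the slot in $T_i'$. Replace the slot of each chain by a path $u_p,\ldots,u_1$ in which $u_j$ has the leaf child $a_j$, and attach the children of the slot below $u_1$. The resulting tree has every cluster of $T_i$.

We now build one graph that contains refinements of all $m$ resulting trees. For each slot $s$, take two vertices $s'$ and $s''$ and an arc from $s'$ to $s''$. For the slot of a chain, subdivide this arc by $u_p,\ldots,u_1$ and attach the labels. Add two routers, indexed by the slots. Join $s''$ to input $s$ of the first router, $s'$ to input $s$ of the second, and output $s$ of both to $s'$. This graph is acyclic.

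To embed $T_i$, take the arc or subdivided arc of every used slot. If $s$ has the children $s_1<\cdots<s_d$ in $T_i'$, route $(s,s_1)$ in the first router and each $(s_j,s_{j+1})$ in the second. Lemma~\ref{lem:router} provides disjoint paths. After deleting the vertices that reach no label, we have an embedding of $T_i$.

The network is the union of the $m$ embeddings, with a new root joined to their at most $K$ distinct roots. Deleting its leaves and contracting the paths $u_p,\ldots,u_1$ preserves $|E|-|V|$ and leaves $O(K\log K)$ arcs.
\end{proof}

\section{A Convex Relaxation of the {\sc Gs} Problem}

In Sections 4 and 5, we consider an arbitrary $k$-feasible instance. Put
\[ N=|V|+|\cJ|+k+16,\quad \ell=\lceil\log_2N\rceil,\quad \theta=2^{-20}\ell^{-7},\quad \gamma=2^{-18}\ell^{-5},\quad \beta=\gamma^2/(16\ell). \]
For a set $H$ of groups, let $q\geq1$ be the least integer with $4\ell^q>4k+2|H|$. Then $\ell^q\leq\ell N$ and $q\leq\ell$. The {\it scales} for $H$ are
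\[ \lambda_j=4\ell^{q-j},\qquad \sigma_j=\frac{\lambda_j}{2^{13}\ell^3},\qquad s_j=\frac{\sigma_j}{\ell}=\sigma_{j+1}. \]
Note that $\lambda_q=4$ and $\lambda_0\leq\ell(4k+2|H|)$.

\subsection{Windows}

A {\it window} $W$ has a depth $j\in\{0,\ldots,q\}$ and a nonempty set $A_W\subseteq V$ of {\it residents}. A window of depth 0 also carries a set $H$. A window of depth $j\geq1$ has a parent $\widehat W$ of depth $j-1$ with $A_W\subseteq A_{\widehat W}$, from which it inherits $H$ and the scales. Informally, $W$ looks at the unknown schedule through a time interval of length at most $\lambda_j$ placed around its residents.

We maintain a convex program to which windows are added, and from which nothing is ever removed. Initially it has variables $x_J\in[0,1]$ for $J\in\cJ$, with $\sum_Jx_J\leq k$. A window $W$ of depth $j$ adds variables $t_W(v)\in[0,\lambda_0]$ and $d_W(u,v)\in[0,\lambda_j]$ for {\it all} nodes $u,v$. Define the {\it deviation} of a node by $e_W(v)=0$ if $j=0$, and otherwise by the linear expression
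\[ e_W(v)=e_{\widehat W}(v)+\frac{4}{\lambda_j|A_W|}\sum_{u\in A_W}d_{\widehat W}(u,v). \]
The window adds the following constraints.
\begin{itemize}
\item[(P1)] $d_W$ is a pseudometric, and $d_W\leq d_{\widehat W}$ if $j\geq1$. For all $u,v$ we have $t_W(v)-t_W(u)\leq d_W(u,v)$, with equality if $(u,v)$ is an arc.
\item[(P2)] $d_W(u,v)\leq\lambda_jx_J$ for $J\in\cJ\setminus H$ and $u,v\in J$.
\item[(P3)] $d_W(u,v)\geq1-e_W(u)$ for every $H$-strict arc $(u,v)$.
\item[(P4)] For each machine, the sum of $\max\{0,1-e_W(v)\}$ over its $H$-free nodes is at most $2\lambda_j$.
\item[(P5)] The matrix $Q_W=\frac12I+\frac12\big(1-d_W(u,v)/\lambda_j\big)_{u,v\in A_W}$ is positive semidefinite.
\end{itemize}
In (P5), $I$ is the identity matrix, so $Q_W$ has unit diagonal.

\begin{lemma}\label{lem:valid}
Whatever windows are added, the program has a feasible point at which all eigenvalues of all matrices $Q_W$ are at least $1/2$.
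\end{lemma}
\begin{proof}
Let $x$ be the indicator vector of the set $Z$ in the definition of $k$-feasibility. For each $H$, fix an $(H\cup Z)$-schedule $f$ of length at most $4k+2|H|\leq\lambda_0-1$. Every $H$-strict arc is $(H\cup Z)$-strict, and every $H$-free node is $(H\cup Z)$-free.

Give each window a closed interval $I_W$. Let $t_W(v)$ be the point of $I_W$ nearest to $f(v)$, and let $d_W(u,v)=|t_W(u)-t_W(v)|$. At depth 0 take $I_W=[0,\lambda_0]$. At depth $j\geq1$ take
\[ I_W=I_{\widehat W}\cap[\mu-\lambda_j/2,\ \mu+\lambda_j/2], \]
where $\mu\in I_{\widehat W}$ is the mean of $t_{\widehat W}$ over $A_W$. Then (P1) and (P2) hold.

We claim that $e_W(v)<1$ implies $[f(v),f(v)+1]\subseteq I_W$. This holds at depth 0. At depth $j\geq1$ it holds for $\widehat W$ by induction, so $t_{\widehat W}(v)=f(v)$ and $|f(v)-\mu|<\lambda_j/4$. Since $\lambda_j/4\geq1$, the claim follows. It gives (P3). It also gives (P4), because $I_W$ contains at most $\lambda_j+1$ integers.

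Finally, $\lambda_j-d_W(u,v)$ is the inner product of the indicator functions of the intervals of length $\lambda_j$ that start at $t_W(u)$ and at $t_W(v)$. So $Q_W-\frac12I$ is positive semidefinite.
\end{proof}

For a positive semidefinite $p\times p$ matrix $Q$ with unit diagonal, let $\cE(Q)=\operatorname{tr}(Q\ln Q)$, where $0\ln0=0$. The eigenvalues of $Q$ sum to $p$, so $0\leq\cE(Q)\leq p\ln p$. We need the following standard form of the convexity of $\cE$, in which $\|\cdot\|$ is the Frobenius norm.

\begin{lemma}\label{lem:entropy}
For two such matrices $Q,Q'$ and $B=(Q+Q')/2$,
\[ \cE(Q)+\cE(Q')-2\cE(B)\geq\tfrac12\big\|\sqrt Q-\sqrt{Q'}\big\|^2. \]
\end{lemma}
\begin{proof}
Let $Q$ and $B$ have eigenvalues $a_i$ and $b_j$, with orthonormal eigenvectors $u_i$ and $v_j$. The traces are equal, and $a\ln(a/b)\geq2a(1-\sqrt{b/a})$. Hence
\begin{align*}
\operatorname{tr}\big(Q(\ln Q-\ln B)\big)&=\sum_{i,j}\langle u_i,v_j\rangle^2\Big(a_i\ln\frac{a_i}{b_j}-a_i+b_j\Big)\\
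&\geq\sum_{i,j}\langle u_i,v_j\rangle^2\big(\sqrt{a_i}-\sqrt{b_j}\big)^2=\big\|\sqrt Q-\sqrt B\big\|^2.
\end{align*}
Terms with $b_j=0$ vanish, since $\ker B\subseteq\ker Q$. Add the same inequality for $Q'$, and use $\|A\|^2+\|A'\|^2\geq\frac12\|A-A'\|^2$.
\end{proof}

Our objectives $\Phi$ are sums of $\sum_Jx_J^2$ and small positive multiples of terms $\cE(Q_W)$. Write $\min\Phi$ for the minimum over the current program. It cannot decrease when windows are added. An {\it $\eps$-minimizer} is a feasible point $y$ with $\Phi(y)\leq\min\Phi+\eps$.

With auxiliary variables for (P4), the constraints other than (P5) define a rational polytope. By Lemma~\ref{lem:valid}, the feasible region contains a ball of inverse exponential radius in the affine hull of this polytope. Also, (P5) can be separated exactly. The ellipsoid method~\cite{gls} therefore computes a rational $\eps$-minimizer in time polynomial in the size of the program and $\log(1/\eps)$.

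\subsection{Finding a Hierarchy}

A {\it layer} is a set of windows of equal depth with disjoint sets of residents. Let $\emptyset\neq U\subseteq V$. A {\it hierarchy} for $(H,U)$ consists of a feasible point, a set $G\subseteq U$ of {\it good} nodes with $|G|>|U|/2$, and layers $\cW_0,\ldots,\cW_q$ of the program. Here $\cW_0$ is a single window of depth 0 with the set $H$ and the residents $U$, and the windows of $\cW_j$ have their parents in $\cW_{j-1}$. We require that
\begin{itemize}
\item[(G1)] in each layer, every good node $v$ is a resident of some window $W$, and $e_W(v)\leq1/2$;
\item[(G2)] if good nodes $u,v$ are residents of different windows of $\cW_j$ with the same parent $W$, then $d_W(u,v)\geq3\sigma_j$.
\end{itemize}

Given a layer of depth $j-1$ and a feasible point, the next layer is obtained as follows.

\smallskip

\noindent{\bf Splitting Rule.} For each window $W$ of the layer, start with all its residents and repeat the following until none remains. Pick a remaining node $v$, and let $B_i$ be the set of remaining nodes within $d_W$-distance $4\sigma_ji$ of $v$. Take the least $i\geq0$ with $|B_{i+1}|\leq(1+\frac1{8\ell})|B_i|$. Create a child of $W$ with the residents $B_i$, and remove $B_{i+1}$.

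\smallskip

We have $i\leq8\ell^2$, because $(1+\frac1{8\ell})^{8\ell}\geq2$. This gives the following.

\begin{observation}\label{obs:split}
At the given point, the residents of each child have $d_W$-diameter at most $64\ell^2\sigma_j=\lambda_j/(128\ell)$. Residents of different children are at distance more than $4\sigma_j$. At most $|A_W|/(8\ell)$ residents of $W$ are residents of no child.
\end{observation}

Adding the new windows may make the given point infeasible, and the distances at the next point may be quite different. The procedure in Figure~\ref{fig:extend} deals with this. Because of the entropy term, either the distances hardly change or the minimum increases noticeably.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}\small
{\sc Extend}$(\cW,\Phi,\eps)$\\
{\sc input}: a layer $\cW$ of the program with residents in $U$, an objective $\Phi$, and $\eps>0$\\
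{\sc output}: an $\eps$-minimizer of $\Phi$ for the program as it stands on return

\smallskip
1. {\bf if} $\cW$ has depth $q$, {\bf then} return an $\eps$-minimizer of $\Phi$;\\
2. let $\Phi'=\Phi+\frac{\eps}{2\ell|U|}\sum_{W\in\cW}\cE(Q_W)$ and $\eps'=\beta\eps$;\\
3. compute an $\eps'$-minimizer $y_0$ of $\Phi'$;\\
4. apply the Splitting Rule to $\cW$ at $y_0$, and add the new layer $\cW'$ to the program;\\
5. let $y=$ {\sc Extend}$(\cW',\Phi',\eps')$;\\
6. {\bf if} $\Phi'(y)\leq\Phi'(y_0)+2\eps'$, {\bf then} return $y$, {\bf else} go to Step 3.
\end{minipage}}
\caption{The procedure that generates the windows}
\label{fig:extend}
\end{figure}

The output is as stated by induction, since $0\leq\Phi'-\Phi\leq\eps/2$ and $\eps'\leq\eps/2$. An {\it initial call} has $\cW=\cW_0$, the objective $\Phi_0=\sum_Jx_J^2$, and the precision $\eps_0=\theta^2/8$.

\begin{lemma}\label{lem:time}
An initial call causes $N^{O(1)}$ calls of {\sc Extend} in total.
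\end{lemma}
\begin{proof}
If the test in Step 6 fails, then now $\min\Phi'\geq\Phi'(y)-\eps'>\Phi'(y_0)+\eps'$. So $\min\Phi'$ has grown by more than $\eps'$ since Step 3. As $\Phi'$ is bounded, all calls terminate.

Give a call the weight $1+\Delta/\eps$, where $\Delta$ is the growth of $\min\Phi$ during the call. In this time $\min\Phi'$ grows by at most $\Delta+\eps/2$. So the call makes at most $1+(\Delta+\eps/2)/\eps'$ direct subcalls, and their total weight is at most
\[ 1+\frac{2(\Delta+\eps/2)}{\eps'}\leq\frac2\beta\Big(1+\frac\Delta\eps\Big). \]
An initial call has weight at most $1+k/\eps_0$, because $0\leq\Phi_0\leq k$. Hence there are at most $(q+1)(2/\beta)^q(1+k/\eps_0)$ calls. Finally, $2/\beta=2^{41}\ell^{11}\leq\ell^{32}$ and $\ell^q\leq\ell N$.
\end{proof}

\begin{lemma}\label{lem:hierarchy}
The point $y$ returned by an initial call, the layers built last at each depth, and an efficiently computable set $G$ form a hierarchy for $(H,U)$.
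\end{lemma}
\begin{proof}
The last calls at all depths return the same point $y$. Consider the last call at depth $j-1$ and its last point $y_0$. Both points and their midpoint are feasible for the program as it stood in Step 3. For that program, $y_0$ is an $\eps'$-minimizer and $y$ is a $3\eps'$-minimizer of $\Phi'$. Hence
\[ \Phi'(y_0)+\Phi'(y)-2\Phi'\big((y_0+y)/2\big)\leq4\eps'. \]
For a resident $v$ of $W\in\cW_{j-1}$, let $\delta_v$ be the Euclidean distance between column $v$ of $\sqrt{Q_W}$ at $y_0$ and the same column at $y$. The convexity of $\Phi$ and Lemma~\ref{lem:entropy} give $\sum_v\delta_v^2\leq16\beta\ell|U|=\gamma^2|U|$. So $\sum_v\delta_v\leq\gamma|U|$. The columns are unit vectors whose inner products are the entries of $Q_W$. Therefore, for residents $u,v$ of $W$,
\begin{equation}\label{eq:move}
d_W(u,v)\text{ changes by at most }2\lambda_{j-1}(\delta_u+\delta_v)\text{ from $y_0$ to $y$.}
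\end{equation}

We obtain $G$ by discarding three sets of nodes from $U$. First, discard the nodes that are not residents in $\cW_q$. By Observation~\ref{obs:split} there are at most $|U|/8$ of them.

Second, for each $j$, discard the nodes with $\delta_v>\sigma_j/(4\lambda_{j-1})=2^{-15}\ell^{-4}$. There are at most $|U|/(8\ell)$ of them for each $j$, so at most $|U|/8$ in total. For the other nodes, the change in (\ref{eq:move}) is at most $\sigma_j$. This gives (G2).

Third, Observation~\ref{obs:split} and (\ref{eq:move}) show that, at $y$,
\[ \sum_{W\in\cW_j}\ \sum_{v\in A_W}\big(e_W(v)-e_{\widehat W}(v)\big)\leq\frac{|U|}{32\ell}+16\ell\gamma|U|\leq\frac{|U|}{16\ell}. \]
All terms are non-negative. So the deviations of the residents in $\cW_q$ sum to at most $|U|/16$, and at most $|U|/8$ of them exceed $1/2$. Discarding these nodes gives (G1). At least $5|U|/8$ nodes remain.
\end{proof}

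\begin{lemma}\label{lem:allgood}
In time $N^{O(1)}$ one can find a set $H$ with $|H|\leq k/\theta$ and at most $\ell$ hierarchies with this set $H$, such that every node is good in one of them, and in each of them $x_J\leq2\theta$ for all $J\notin H$.
\end{lemma}
\begin{proof}
Compute an $\eps_0$-minimizer $y^*$ of $\Phi_0$, and let $H=\{J:x^*_J\geq\theta\}$ and $U=V$. While $U$ is nonempty, add a window of depth 0 for $(H,U)$ and make an initial call, which returns a point $y$. If $\Phi_0(y)>\Phi_0(y^*)+2\eps_0$, then forget the recorded hierarchies and restart, keeping the enlarged program. Otherwise record the hierarchy and remove its good nodes from $U$.

Each restart increases $\min\Phi_0$ by more than $\eps_0$, so there are at most $k/\eps_0$ restarts. Between restarts, $U$ becomes empty after at most $\ell$ initial calls. By Lemma~\ref{lem:time}, the program always has polynomial size. For a recorded point, the midpoint argument of Lemma~\ref{lem:hierarchy} gives $\frac12\sum_J(x_J-x^*_J)^2\leq4\eps_0=\theta^2/2$. Hence $x_J\leq x^*_J+\theta$ for all $J$.
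\end{proof}

\section{Rounding the Relaxation}

We round the hierarchies of Lemma~\ref{lem:allgood} separately and add the results. All random choices are independent and uniform. They may be drawn from a rational grid containing all the numbers involved, so polynomially many random bits suffice.

\subsection{The Rounding Process}

Fix one hierarchy. For $j=0,\ldots,q$, every node $v$ receives a value $F_j(v)$ and a current window $W_j(v)\in\cW_j\cup\{\bot\}$. We put $t_\bot=0$, $d_\bot=0$ and $A_\bot=\emptyset$, and the distance to the empty set is infinite. Initially, $W_0(v)$ is the window $W$ of depth 0, and $F_0=t_W$. For $j=1,\ldots,q$, perform two stages.

\smallskip

\noindent{\bf Stage-1.} Choose $\alpha\in[0,\sigma_j)$. For each node $v$, with $W=W_{j-1}(v)$, define
\begin{align*}
b_j(v)&=\max\{0,\ \sigma_j-d_W(v,G\cap A_W)\},\\
z_j(v)&=\Big\lfloor\frac{F_{j-1}(v)+\alpha}{\sigma_j}\Big\rfloor+\Big\lfloor\frac{F_{j-1}(v)-b_j(v)+\alpha}{\sigma_j}\Big\rfloor .
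\end{align*}
If $z_j(v)$ is even, let $W_j(v)=\bot$. If it is odd, then $b_j(v)>0$. By (G1) and (G2), exactly one child of $W$ in $\cW_j$ then has a good resident at $d_W$-distance less than $\sigma_j$ from $v$. Let $W_j(v)$ be this child.

\smallskip

\noindent{\bf Stage-2.} Choose $\alpha'\in[0,s_j)$. For each node $v$, with $W'=W_j(v)$, define
\begin{equation}\label{eq:update}
F_j(v)=s_j\Big\lfloor\frac{F_{j-1}(v)-t_{W'}(v)+\alpha'}{s_j}\Big\rfloor+t_{W'}(v)+2s_jz_j(v).
\end{equation}

Stage-1 cuts time into slabs, numbered by $z_j$. Stage-2 keeps the part of $F_{j-1}$ that the new window sees, rounds the rest, and opens a small gap between consecutive slabs. A good node has $b_j(v)=\sigma_j$ at every step, so its current window is always the one in which it is a resident.

Finally, give each window of $\cW_j$, $j\geq1$, a random {\it delay} in $[0,s_j/4)$, and give $\bot$ the delay 0. Let $F(v)$ be $F_q(v)$ plus the delays of $W_1(v),\ldots,W_q(v)$. Let $F^{\rm sum}$ be the sum of the functions $F$ over all hierarchies. With $\eta=s_q/2=2^{-12}\ell^{-4}$ and a random $\alpha''\in[0,\eta)$, define
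\[ \tau(v)=\big\lfloor(F^{\rm sum}(v)+\alpha'')/\eta\big\rfloor . \]

\subsection{Analysis for Length and Precedence}

By (\ref{eq:update}), every node satisfies
\begin{equation}\label{eq:near}
\alpha'-s_j<F_j(v)-F_{j-1}(v)-2s_jz_j(v)\leq\alpha'.
\end{equation}

\begin{lemma}\label{lem:length}
We always have $|\tau(v)|=O(k\ell^{13})$.
\end{lemma}
\begin{proof}
Since $|z_j(v)|\leq2|F_{j-1}(v)|/\sigma_j+3$, (\ref{eq:near}) gives $|F_j(v)|\leq(1+4/\ell)|F_{j-1}(v)|+7s_j$. As $q\leq\ell$, we get $|F(v)|=O(\lambda_0)$. So $|\tau(v)|=O(\ell\lambda_0/\eta)$, where $\lambda_0=O(\ell k/\theta)=O(k\ell^8)$.
\end{proof}

\begin{lemma}\label{lem:arcs}
The map $\tau$ always satisfies {\rm (S1)}.
\end{lemma}
\begin{proof}
Fix an arc $(u,v)$ and a hierarchy, and let $\Delta_j=F_j(v)-F_j(u)$. We prove by induction that
\begin{itemize}
\item[(1)] if $W_j(u)=W_j(v)=W$, then $\Delta_j\geq d_W(u,v)$;
\item[(2)] if $W_i(u)\neq W_i(v)$ for some $i\leq j$, then $\Delta_j\geq s_i$.
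\end{itemize}
For $j=0$ this follows from (P1). Let $j\geq1$. If both nodes have the window $W$ at step $j-1$, then $|b_j(u)-b_j(v)|\leq d_W(u,v)\leq\Delta_{j-1}$. Otherwise $|b_j(u)-b_j(v)|\leq\sigma_j=s_{j-1}\leq\Delta_{j-1}$. So neither floor in the definition of $z_j$ decreases from $u$ to $v$.

Suppose that $W_j(u)=W_j(v)=W'$. If $W'\neq\bot$, then both nodes had the parent of $W'$ at step $j-1$, and (P1) gives $\Delta_{j-1}\geq d_{W'}(u,v)=t_{W'}(v)-t_{W'}(u)$. The same holds trivially for $W'=\bot$. So the floor in (\ref{eq:update}) does not decrease, and (1) follows.

Under the hypothesis of (2), we claim that $z_j(u)<z_j(v)$. If the windows differed before step $j$, then $\Delta_{j-1}\geq\sigma_j$ and the first floor increases. Otherwise the nodes have the same window $W$ at step $j-1$ and different ones at step $j$. Then either their values $z_j$ have different parities, or they move to different children of $W$. In the latter case (G2) gives $\Delta_{j-1}\geq d_W(u,v)>\sigma_j$, and the first floor again increases. This proves the claim. Now (\ref{eq:near}) gives $\Delta_j\geq\Delta_{j-1}+s_j$, and (2) follows.

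If the windows of $u$ and $v$ first differ at step $i$, their total delays differ by at most $\sum_{j\geq i}s_j/4\leq s_i/2$, so $F(v)-F(u)\geq s_i/2\geq\eta$. If they never differ, then $F(v)-F(u)\geq d_{W_q(u)}(u,v)\geq0$. When the arc is $H$-strict and $u$ is good, this distance is at least $1/2$ by (P3) and (G1). Since $u$ is good in some hierarchy, $F^{\rm sum}$ never decreases along an arc, and increases by at least $\eta$ along an $H$-strict arc.
\end{proof}

\subsection{Analysis for Machines and Groups}

\begin{lemma}\label{lem:load}
With probability at least $3/4$, the map $\tau$ satisfies {\rm (S2)} with $\kappa=O(\ell^4)$.
\end{lemma}
\begin{proof}
Fix a hierarchy, a machine and a time $t$. Condition on all random choices except the delays of this hierarchy. Let $C$ be the set of good $H$-free nodes of the machine, and let $Y$ count the nodes $v\in C$ with $\tau(v)=t$. By (P4) and (G1), a window of $\cW_j$ has at most $4\lambda_j$ residents in $C$.

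Condition further on $\tau(v_1)=\cdots=\tau(v_{p-1})=t$ for distinct nodes of $C$, and consider another node $v\in C$. Suppose that $j\geq1$ is the least depth at which the window of $v$ has none of $v_1,\ldots,v_{p-1}$ as a resident. The delay of that window is independent of the conditioning. So $\tau(v)=t$ has probability at most $\eta/(s_j/4)=8/\lambda_j$. There are at most $4p\lambda_{j-1}$ such nodes $v$, since $j=1$ or they share a window of depth $j-1$ with an earlier node. For at most $4p\lambda_q=16p$ nodes there is no such depth. The conditional probabilities therefore sum to at most $p(32\ell q+16)\leq33p\ell^2$.

By induction on $p$, the expected number of ordered $p$-tuples of distinct nodes of $C$ at time $t$ is at most $p!\,(33\ell^2)^p$. That is, $\mathbb E\binom Yp\leq(33\ell^2)^p$. Since $\binom Yp\geq(Y/p)^p$ for $Y\geq p$, we get $\Pr[Y\geq66p\ell^2]\leq2^{-p}$. By Lemma~\ref{lem:length} there are $N^{O(1)}$ choices of the hierarchy, the machine and the time, so some $p=O(\ell)$ suffices for a union bound. Summing over the at most $\ell$ hierarchies gives the lemma.
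\end{proof}

\begin{lemma}\label{lem:groups}
The expectation of $\sum_{J\notin H}(|\tau(J)|-1)$ is at most $k/\theta$.
\end{lemma}
\begin{proof}
Fix $J\notin H$, and expose the steps of all hierarchies in turn. Partition $J$ into classes of nodes that have so far received the same windows and the same values of all floors. Initially there is one class.

Consider a class before step $j$ of some hierarchy, with current window $W$. The function $F_{j-1}-t_W$ is constant on it. Put $\xi=\lambda_{j-1}x_J/s_j=2^{13}\ell^5x_J$, which is less than $1/2$. By (P1) and (P2), the class has $d_W$-diameter at most $\xi s_j$. The same bound holds for the variation on the class of $F_{j-1}$, of $b_j$, and of $t_{W'}$ for every child $W'$ of $W$.

Each floor in Stage-1 thus takes at most two values on the class, and with probability at least $1-3\xi$ both are constant. Nodes of the class that agree on both floors get the same window, because nodes sent to different children are at distance more than $\sigma_j$. On each resulting part, the floor in Stage-2 takes at most two values, and it is constant with probability at least $1-2\xi$. So the class is divided with probability at most $5\xi$, into at most 8 classes. The expected number of classes grows by a factor of at most $1+35\xi$.

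Let $\bar x_J\leq2\ell\theta$ be the sum of the values $x_J$ over the hierarchies. On a final class, $F^{\rm sum}$ varies by at most $\lambda_q\bar x_J=4\bar x_J$. So $\tau$ takes at most $1+4\bar x_J/\eta$ values there in expectation. Altogether,
\[ \mathbb E|\tau(J)|\leq\exp\big((35\cdot2^{13}\ell^6+2^{14}\ell^4)\bar x_J\big)\leq\exp(2^{19}\ell^6\bar x_J)\leq1+2^{20}\ell^6\bar x_J, \]
where the last step uses $2^{19}\ell^6\bar x_J\leq1$. The lemma follows from $\sum_J\bar x_J\leq\ell k$.
\end{proof}

\begin{theorem}\label{thm:gs}
A randomized algorithm of running time $N^{O(1)}$ finds, with probability at least $1/2$, an $(R,\kappa)$-solution of any $k$-feasible instance with $R=O(k\log^{13}N)$ and $\kappa=O(\log^4N)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:allgood} and the rounding process, and translate $\tau$ so that its least value is 1. Lemmas~\ref{lem:length}--\ref{lem:load} give the length, (S1) and (S2). By Lemma~\ref{lem:groups} and Markov's inequality, with probability at least $3/4$ the left side of (S3) is at most $5k/\theta=O(k\ell^7)$.
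\end{proof}

\section{Approximation Algorithm for the {\sc Hn} Problem}

Figure~\ref{fig:alg} combines the results of Sections 3--5.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}\small
Alg-{\sc Hn}\\
{\sc input}: $X$-trees $T_1,\ldots,T_m$\\
{\sc output}: a network with an embedding of each $T_i$

\smallskip
1. apply Reduction Rule 1 exhaustively; {\bf if} one label remains, {\bf then} go to Step 4 with the one-vertex network;\\
2. compute the links and the scheduling instance $I$, and construct the trivial network;\\
3. {\bf for} each $k=62\cdot2^i$ with $1\leq2^i\leq2mn$, run the algorithm of Theorem~\ref{thm:gs} on $(I,k)$ within its time bound; {\bf if} it returns a solution with the stated bounds, {\bf then} construct a network by Lemma~\ref{lem:network};\\
4. take a constructed network of least reticulation number, undo the reductions, and return it.
\end{minipage}}
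\caption{An approximation algorithm for the {\sc Hn} problem}
\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:main}
For any $m$ rooted multifurcating trees on $n$ labels with hybridization number $h$, algorithm Alg-{\sc Hn} runs in time $(mn)^{O(1)}$ and returns a network that displays all the trees. With probability at least $1/2$, its reticulation number is $O(h\log^{18}(mn))$.
\end{theorem}
\begin{proof}
If one label remains in Step 1, the result is a tree. Otherwise $1\leq h\leq mn$, and $N=O(mn)$ in every run of Step 3. Conditions (S1)--(S3) are easy to check, so the algorithm takes polynomial time and every constructed network is valid.

One value of $k$ satisfies $62h\leq k<124h$. For this value, $I$ is $k$-feasible and $n-|\Lambda|\leq60h$ by Lemma~\ref{lem:feasible}. With probability at least $1/2$, Theorem~\ref{thm:gs} gives a solution for which the number $K$ in Lemma~\ref{lem:network} is $O(h\log^{17}(mn))$. The resulting network has reticulation number $O(K\log K)=O(h\log^{18}(mn))$.
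\end{proof}

Repeating the algorithm and keeping the best network makes the failure probability exponentially small.

A network {\it represents} a set $C\subseteq X$ in the softwired sense if it displays some $X$-tree with the cluster $C$~\cite{ks}. For $2\leq|C|<n$, this means that it displays the tree whose only clusters are $X$, $C$ and the singletons.

\begin{corollary}
Given $m$ clusters on $n$ labels, a network of minimum reticulation number that represents them in the softwired sense can be approximated within $O(\log^{18}(mn))$ in randomized polynomial time.
\end{corollary}

\section{Lower Bound for the {\sc Hn} Problem}

An instance of unit-length unique-machine precedence scheduling ({\sc Umps}) has $\nu$ partially ordered unit jobs, each assigned to one machine. A machine runs one job per step, and the number of steps, the {\it makespan}, is to be minimized. Guruswami, Ren and Tang~\cite{grt} proved that, for some $c_0>0$, this problem has no polynomial-time $(\log\nu)^{c_0}$-approximation unless NP can be decided in quasi-polynomial time.

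Take an instance with $\nu\geq4$, and put $P=\nu^4$. Form $\nu$ copies of it with separate machines, and let all jobs of each copy precede all jobs of the later copies. Call the resulting $\nu^2$ jobs {\it tasks}, and let $j(t)$ be the original job of the task $t$.

The labels form disjoint sequences. Each original job $j$ has a sequence $Y_j$ of $P$ labels, whose reverse is $\overline Y_j$. Each task $t$ has two {\it markers} $A_t$ and $B_t$, which are long sequences whose length is fixed below.

We describe a binary tree by listing some concatenations of sequences, called {\it strings}. Each sequence that is not mentioned is a string by itself. Each string becomes a caterpillar with its first label nearest the root, and these caterpillars replace the leaves of one further caterpillar. We take the following trees:
\begin{itemize}
\item[(1)] one tree in which every sequence is a string by itself;
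\item[(2)] for each machine, a tree with the strings $A_tY_{j(t)}B_t$ for all its tasks $t$;
\item[(3)] whenever a task $t$ precedes a task $t'$, a tree with the string $B_tA_{t'}$;
\item[(4)] for each task $t$, a tree with the string $B_t\overline Y_{j(t)}Y_{j'}$, for some $j'\neq j(t)$.
\end{itemize}

\begin{lemma}\label{lem:yes}
There is an absolute integer constant $C\geq1$ such that, if the original instance has a schedule of makespan $T\leq\nu$, then $h\leq C\nu^5T$, whatever the length of the markers.
\end{lemma}
\begin{proof}
Run the copies one after another by this schedule. For each marker, each $Y_j$ and each $\overline Y_j$, take a path whose $i$-th vertex has an arc to the $i$-th label of the sequence. For each copy and each step $s\leq T$, take a {\it step path} of $P$ vertices, whose $i$-th vertex has an arc to a hub $z_{s,i}$. The hubs are shared by the copies, and $z_{s,i}$ has an arc to the $i$-th label of every $Y_j$.

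Order the paths as follows. For each step in chronological order, list the markers $A_t$ of its tasks, its step path, and the markers $B_t$ of its tasks. Then list all $\overline Y_j$, and last all $Y_j$. Add an arc from the end of each of these $O(\nu^2)$ paths to the start of each later one. Finally, add a root path with one vertex per sequence, each of which has an arc to the start of every listed path.

Each string is embedded by following its paths, except that in a tree of type (2) the sequence $Y_{j(t)}$ uses the step path of $t$ and its hubs. Tasks of one machine use different step paths and hubs. The root path embeds the caterpillar that joins the strings. Deleting the labels of a marker and contracting its path does not change $|E|-|V|$. After doing so, $O(\nu TP+\nu^4)=O(\nu^5T)$ arcs remain.
\end{proof}

Give each marker $5C\nu^6+3$ labels. The construction has size polynomial in $\nu$.

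\begin{lemma}\label{lem:no}
From a network with reticulation number $r$ and embeddings of these trees, one can compute in polynomial time a schedule of the original instance with makespan at most $28r/\nu^5$.
\end{lemma}
\begin{proof}
If $r>C\nu^6$, run the jobs one at a time. Otherwise make the network binary. By tree (1), $a\preceq b$ holds only within a sequence. Every sequence is followed by another one in some string, and there its labels have distinct parents. So Reduction Rule 1 is not applicable, and Section 3.1 applies. By the trees (2) and (4), distinct labels of $Y_j$ are incomparable, so they are all tops.

Let $\Gamma$ be the set of all true pairs, and let $g=g_\Gamma$. By Lemma~\ref{lem:tops}, the values of $g$ are at most $7r$, and each marker $S$ has a label $a$ that is neither a top nor one of its last two labels. In every tree, $a$ is the only leaf child of $p_i(a)$. Hence $p_i(a)\in D(a,a^+)$ and $g(p_i(a))=g(a)$. Denote this number by $g(S)$. Different markers have different numbers, because true pairs stay within sequences. By the trees (3), $g(B_t)<g(A_{t'})$ whenever $t$ precedes $t'$.

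In the tree $T_i$ of a machine, give each task $t$ the numbers $g(p_i(y))$, $y\in Y_{j(t)}$. They lie between $g(A_t)$ and $g(B_t)$. The only leaf child of $p_i(y)$ is a top, so this vertex lies in no set $D(a,a^+)$. By Observation~\ref{obs:number}, each task has $P$ distinct numbers, and tasks of one machine have disjoint sets of numbers.

Divide $\{1,\ldots,7r\}$ into $\lceil7r/P\rceil\leq14r/P$ periods of at most $P$ consecutive numbers. By Hall's theorem, the tasks of each machine can be assigned to distinct periods so that the period of a task contains one of its numbers. No task is in an earlier period than a predecessor. No period holds a chain of three tasks, since it would contain at least $P+2$ numbers. So each period can be run in two steps, giving a schedule of all tasks with makespan at most $28r/P$. One of the $\nu$ copies takes at most $28r/(\nu P)$ steps.
\end{proof}

\begin{theorem}\label{thm:hard}
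There is a constant $c>0$ such that, unless NP can be decided in quasi-polynomial time, no deterministic polynomial-time algorithm approximates the {\sc Hn} problem within $\log^c(mn)$, even on binary trees.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:yes} and~\ref{lem:no}, a ratio $\alpha$ for {\sc Hn} gives a ratio $28C\alpha$ for {\sc Umps}. Since $\log(mn)=O(\log\nu)$, the result of~\cite{grt} gives the theorem for any $c<c_0$.
\end{proof}

\section{Conclusion}

The hybridization number of arbitrarily many rooted multifurcating trees can be approximated within a polylogarithmic factor in randomized polynomial time, and Theorem~\ref{thm:hard} indicates that this is the right type of ratio. The scheduling problem of Section 3 takes over the role that acyclic agreement forests have for two trees.

The exponent remains to be determined, and a simpler and faster algorithm would be valuable. We do not know whether the ratio can be made polylogarithmic in $h$ alone, as it is for two trees. Hard polytomies, which an embedding is not allowed to resolve, are not covered by our results.

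\end{document}
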